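# A short proof of the quenched large deviation principle for the one-dimensional nonlinear filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pardoux and Zeitouni proved that the conditional law of a one-dimensional diffusion observed in small white noise almost surely satisfies a large deviation principle. We give a short proof that uses only Itô's formula, Girsanov's theorem and Hölder's inequality. The proof also removes their technical hypothesis (A-4). It estimates the logarithm of the conditional density on the whole line, with a rate whose exponent is optimal up to the endpoint.

## 1. Introduction

Consider the filtering problem
$$
dX_t=b(X_t)\,dt+dB_t,\qquad Y^\varepsilon_t=\int_0^t h(X_s)\,ds+\varepsilon V_t,\qquad 0\le t\le 1 .
$$
Here $B,V$ are standard Brownian motions, $X_0$ has density $p_0$, and $X_0,B,V$ are independent. Let $q^\varepsilon$ be the conditional density of $X_1$ given $(Y^\varepsilon_t)_{t\le1}$, in the usual pathwise version recalled in Section 2. Put
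$$
J(x)=\int_{X_1}^x\big(h(y)-h(X_1)\big)\,dy,\qquad \Gamma(z,z')=(1+|z|+|z'|)\,|z-z'| .
$$
Our only assumption is the following.

**(A)** The functions $b,h,h'$ are Lipschitz, $h'\ge h_0>0$, and $|\log p_0(z)-\log p_0(z')|\le c\,\Gamma(z,z')$ for all $z,z'$.

**Theorem.** *Assume (A). Almost surely, for every $\kappa\in(0,\frac12)$ there are $C<\infty$ and $\varepsilon_0>0$ such that*
$$
\big|\varepsilon\log q^\varepsilon(x)+J(x)\big|\le C\varepsilon^{\kappa}\,\big(1+J(x)\big)\qquad\text{for all }x\in\mathbb R,\ 0<\varepsilon<\varepsilon_0. \tag{1}
$$
*On the same event, $J$ is a continuous good rate function, $\varepsilon\log q^\varepsilon\to-J$ uniformly on compact sets, and for every measurable $G\subset\mathbb R$,*
$$
-\inf_{G^o}J\le\liminf_{\varepsilon\to0}\varepsilon\log\int_Gq^\varepsilon\,dx\le\limsup_{\varepsilon\to0}\varepsilon\log\int_Gq^\varepsilon\,dx\le-\inf_{\bar G}J. \tag{2}
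$$

### Previous results

Picard [5] showed that the conditional law has variance of order $\varepsilon$ and is approximately Gaussian. For $h(x)=x$, the large deviation principle follows from estimates of Zeitouni [9].

The best previous result is Theorem 1.1 of Pardoux and Zeitouni [4]. It gives (2) and the locally uniform convergence, without a rate. Besides (A), it assumes that $b'$ is Lipschitz, that $p_0$ is bounded, and that

> (A-4) $\ h'b,\ h'h,\ h'',\ hb$ are Lipschitz, and $h''(x)\to0$ as $|x|\to\infty$.

The proof in [4] starts from Picard's representation of $q^\varepsilon$ in terms of an approximate filter. It combines pathwise estimates for that filter, Freidlin–Wentzell estimates with Varadhan's lemma, the long-time limit of a variational problem, three localization lemmas, a comparison lemma, and a separate proof of exponential tightness. I know of no other proof. The regime in which the signal noise is also small is a different problem; see [2] and [6], the latter of which reviews the literature.

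### What is new

The main contribution is the proof in Section 3. It needs no approximate filter, no localization, no variational problem and no theorem of large deviation theory. It uses no result from [4] or [5].

The statement is also stronger than that of [4]. The bound (1) is global and quantitative, and it fails for $\kappa>\frac12$ (Remark 1). The three extra hypotheses above are dropped. Since (A-4) forces $b$ to be bounded, the Ornstein–Uhlenbeck signal $b(x)=-x$ is outside the scope of [4], as is the sensor $h(x)=2x+\sin x$. Both are covered here.

### The idea

For each real $\theta$, Girsanov's theorem extracts the factor $e^{-\theta J(x)/\varepsilon}$ from Bayes' formula exactly. What remains is a Feynman–Kac expectation whose potential is $\theta^2-1$ times a square, plus a small remainder. For $\theta=-\frac12$ and $\theta=2$, the sign of this term gives crude upper and lower bounds at once. For $\theta=1$ the term vanishes and the underlying diffusion is a strong contraction. Together with the crude bounds, this shows that the expectation hardly depends on $x$.

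Time reversal followed by a change of measure is already used by Picard [5]. A coupling with common noise appears in the comparison lemma of [4], where it needs an extra drift and yields only a continuity estimate. The case $\theta=1$ is a ground state transform; such transforms and contraction arguments have been used for filter stability by Stannat [7] and van Handel [8]. The simplification here comes from centring the transform at the true signal, which makes the remainder small, and from varying $\theta$.

### Tools

Under $\mathbb P_x$, with expectation $\mathbb E_x$, let $\xi$ be an auxiliary Brownian motion started at $x$. We use two textbook facts.

* **Girsanov's theorem** [3, §3.5]. Let $D_s(z)$ be continuous, and Lipschitz in $z$ uniformly in $s\in[0,1]$. Then the law of the solution of $dZ_s=D_s(Z_s)ds+dW_s$, $Z_0=x$, has density $\exp\big(\int_0^1D_s(\xi_s)d\xi_s-\frac12\int_0^1D_s(\xi_s)^2ds\big)$ with respect to $\mathbb P_x$.
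* **Itô's formula** for $f(\xi_s)$ holds when $f'$ is Lipschitz, with $f''$ any bounded Borel version of the second derivative [3, §3.7]. We fix such versions of $b'$ and $h''$. Under the hypotheses of [4], the $C^2$ formula suffices.

## 2. Bayes' formula

Let $\beta(z)=\int_0^zb(y)\,dy$ and $\ell=\log p_0-\beta$. Treating $Y=Y^\varepsilon$ as a fixed continuous path, set
$$
\rho^\varepsilon(x)=e^{\beta(x)}\,\mathbb E_x\exp\Big\{\ell(\xi_1)-\frac12\int_0^1(b^2+b')(\xi_s)\,ds+\frac{L}{\varepsilon^2}\Big\}, \tag{3}
$$
where
$$
L=Y_1h(x)+\int_0^1Y_{1-s}\,d[h(\xi_s)]-\frac12\int_0^1h(\xi_s)^2\,ds .
$$
Then $q^\varepsilon=\rho^\varepsilon/\int\rho^\varepsilon$. This is the classical pathwise form of the Kallianpur–Striebel formula (cf. [1]), written backwards in time. We recall its derivation.

Let $\mathbf W=\int\mathbb P_x\,dx$, and let $\nu$ be the law of $\varepsilon V$. Apply Girsanov's theorem to $X$, then to $Y/\varepsilon$ given $X$, and apply Itô's formula to $\beta$. The law of $(X,Y)$ is seen to have the following density with respect to $\mathbf W(dw)\,\nu(dy)$:
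$$
\exp\Big\{\beta(w_1)+\ell(w_0)-\frac12\int_0^1(b^2+b')(w_t)dt+\frac1{\varepsilon^2}\int_0^1h(w_t)dy_t-\frac1{2\varepsilon^2}\int_0^1h(w_t)^2dt\Big\}.
$$
The heat kernel is symmetric, so the time reversal $\xi_s=w_{1-s}$ preserves $\mathbf W$. Summation by parts gives, for $t_i=i/n$,
$$
\sum_{i=0}^{n-1}h(w_{t_i})(y_{t_{i+1}}-y_{t_i})=y_1h(\xi_0)+\sum_{i=0}^{n-1}y_{1-t_i}\big(h(\xi_{t_{i+1}})-h(\xi_{t_i})\big).
$$
Both sums are left-point Riemann sums, so they converge locally in measure to the corresponding Itô integrals. Disintegrating with respect to $\xi_0=w_1=x$ shows that (3) is the density of $(X_1,Y)$ with respect to $dx\,\nu(dy)$. This proves the formula.

Formula (3) specifies $q^\varepsilon$ for all $\varepsilon$ simultaneously; we shall see that $0<\int\rho^\varepsilon<\infty$ for all small $\varepsilon$. It is the same version as the one used in [4] (Remark 2).

## 3. Proof of the theorem

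Almost surely, $X$ and $V$ are Hölder continuous on $[0,1]$ of every order below $\frac12$. Fix such a pair of paths. From now on, only the auxiliary processes are random.

Given $\kappa\in(0,\frac12)$, let $\gamma=(1+\kappa)/3<\frac12$ and $\delta=\varepsilon^\gamma$. For $\varepsilon\le1$,
$$
\varepsilon\le\delta^2,\qquad \delta^3/\varepsilon=\varepsilon^\kappa .
$$
Throughout, $\varepsilon$ is sufficiently small. The threshold for $\varepsilon$ and the constants $C$ depend only on $b,h,p_0,\kappa$ and the two fixed paths.

### Step 1. Centring at the signal

Let $m_s$ and $v_s$ be the piecewise linear interpolations of $s\mapsto X_{1-s}$ and $s\mapsto V_{1-s}$ at the points $i/n$, where $n=\lceil1/\varepsilon\rceil$. Put
$$
u_s=V_{1-s}-v_s,\qquad a_s=h(X_{1-s})-h(m_s)-\varepsilon\dot v_s .
$$
Then $m_0=X_1$, $u_0=0$, and
$$
Y_{1-s}=\int_s^1\big(h(m_t)+a_t\big)\,dt+\varepsilon u_s. \tag{4}
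$$
Since $X$ and $V$ are $\gamma$-Hölder,
$$
|m_s|\le C,\qquad |u_s|+|a_s|+\varepsilon|\dot m_s|\le C\delta. \tag{5}
$$
Define
$$
g_s(z)=h(z)-h(m_s),\qquad J_s(z)=\int_{m_s}^zg_s(y)\,dy .
$$
Thus $J_0=J$ and $\partial_sJ_s(z)=-h'(m_s)\,\dot m_s\,(z-m_s)$. Since $h_0\le h'\le C$,
$$
g_s(z)^2\asymp J_s(z)\asymp(z-m_s)^2, \tag{6}
$$
where $\asymp$ means equality up to constant factors. In particular $J$ is a continuous good rate function. By (A), both $\ell$ and $J_1$ have increments bounded by $C\Gamma$, and $|\ell|\le C(1+J_1)$.

Insert (4) into $L$ and integrate its absolutely continuous part by parts. The boundary term cancels $Y_1h(x)$, and completing the square gives
$$
L=\varepsilon\int_0^1u_s\,d[h(\xi_s)]+\int_0^1\big(a_sg_s-\tfrac12g_s^2\big)(\xi_s)\,ds+\int_0^1\big(a_sh(m_s)+\tfrac12h(m_s)^2\big)ds .
$$
The last integral depends on neither $x$ nor $\xi$. By Itô's formula for $h$, therefore, $\rho^\varepsilon(x)$ is proportional to $e^{\beta(x)}\,\mathbb E_xe^{S}$, where
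$$
S=\ell(\xi_1)+\frac1\varepsilon\int_0^1u_sh'(\xi_s)\,d\xi_s+\frac1{\varepsilon^2}\int_0^1\Big(a_sg_s-\frac{g_s^2}2+\frac\varepsilon2u_sh''-\frac{\varepsilon^2}2(b^2+b')\Big)(\xi_s)\,ds .
$$

We measure the distance from a path to $m$ by
$$
Q(\xi)=\frac18\Big(J_1(\xi_1)+\frac1\varepsilon\int_0^1g_s(\xi_s)^2\,ds\Big)\ge0,
$$
and set
$$
\Psi_\lambda(x)=J(x)+\varepsilon\log\mathbb E_x\,e^{S+\lambda Q/\varepsilon},\qquad0\le\lambda\le1 .
$$
Our goal is to show that $\Psi_0$ is nearly constant.

### Step 2. One identity

For $|\theta|\le2$, add to $S$ the quantity
$$
\frac\theta\varepsilon\Big(J_1(\xi_1)-J(x)-\int_0^1g_s(\xi_s)\,d\xi_s-\int_0^1\big(\partial_sJ_s+\tfrac12h'\big)(\xi_s)\,ds\Big),
$$
which is zero by Itô's formula. With $D^\theta_s=(u_sh'-\theta g_s)/\varepsilon$, we obtain
$$
S=\frac{A_\theta(\xi)-\theta J(x)}\varepsilon+\int_0^1D^\theta_s(\xi_s)\,d\xi_s-\frac12\int_0^1D^\theta_s(\xi_s)^2\,ds,
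$$
where
$$
A_\theta(\xi)=(\varepsilon\ell+\theta J_1)(\xi_1)+\frac1\varepsilon\int_0^1\Big(\frac{\theta^2-1}2\,g_s^2+r^\theta_s\Big)(\xi_s)\,ds,
$$
$$
r^\theta_s=a_sg_s-\theta u_sh'g_s-\theta\varepsilon\,\partial_sJ_s+\tfrac12u_s^2(h')^2-\tfrac12\theta\varepsilon h'-\tfrac12\varepsilon^2b^2+\tfrac12\varepsilon\,(u_sh''-\varepsilon b').
$$
Let $Z^{\theta,x}$ solve $dZ_s=D_s^\theta(Z_s)\,ds+dW_s$ with $Z_0=x$. Girsanov's theorem gives
$$
\boxed{\ \Psi_\lambda(x)=(1-\theta)J(x)+\varepsilon\log\mathbb E\exp\frac{(A_\theta+\lambda Q)(Z^{\theta,x})}{\varepsilon}.\ } \tag{7}
$$

The remainder satisfies
$$
|r^\theta_s(z)|\le\tfrac14g_s(z)^2+C\delta^2, \tag{8}
$$
$$
|r^\theta_s(z)-r^\theta_s(z')|\le C\delta\,\big(\Gamma(z,z')+\varepsilon\big). \tag{9}
$$
Indeed, by (5) and (6), the first three terms of $r_s^\theta$ are bounded in absolute value by $C\delta|g_s|\le\frac18g_s^2+C\delta^2$. The others are bounded by $C\delta^2+C\varepsilon^2g_s^2$. This gives (8).

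For (9), the last term of $r^\theta_s$ is bounded by $C\varepsilon\delta$. Each other term is a coefficient of size $O(\delta)$ times a product of at most two of the functions $g_s$, $h'$, $b$, $z-m_s$. These functions are Lipschitz and bounded at $0$, uniformly in $s$ and $\varepsilon$. Hence each such product has increments at most $C\Gamma$.

### Step 3. Crude bounds: $\theta=2$ and $\theta=-\frac12$

By (8) and $|\ell|\le C(1+J_1)$, every continuous path $\xi$ satisfies
$$
A_2(\xi)\ge(\varepsilon\ell+2J_1)(\xi_1)+\frac1\varepsilon\int_0^1\Big[\big(\tfrac32-\tfrac14\big)g_s(\xi_s)^2-C\delta^2\Big]ds\ge-\frac{C\delta^2}\varepsilon
$$
and
$$
(A_{-1/2}+Q)(\xi)\le\big(\varepsilon\ell-\tfrac38J_1\big)(\xi_1)+\frac1\varepsilon\int_0^1\Big[\big(-\tfrac38+\tfrac14+\tfrac18\big)g_s(\xi_s)^2+C\delta^2\Big]ds\le\frac{C\delta^2}\varepsilon .
$$
So (7) gives
$$
-J(x)-\frac{C\delta^2}\varepsilon\le\Psi_0(x)\le\Psi_1(x)\le\frac32J(x)+\frac{C\delta^2}\varepsilon. \tag{10}
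$$
In particular, every $\Psi_\lambda(x)$ is finite.

### Step 4. Contraction: $\theta=1$

Drive $Z=Z^{1,x}$ and $Z'=Z^{1,x'}$ by the same Brownian motion, and put $\Delta=|x-x'|$. The drift $D^1_s$ is Lipschitz, and by (5) its derivative satisfies
$$
\frac{u_sh''-h'}{\varepsilon}\le-\frac{h_0}{2\varepsilon}\qquad\text{a.e.}
$$
The noise cancels in $Z-Z'$, so $\frac d{ds}(Z_s-Z_s')^2\le-\frac{h_0}\varepsilon(Z_s-Z_s')^2$. Thus
$$
|Z_s-Z'_s|\le\Delta\,e_s,\qquad e_s:=e^{-h_0s/(2\varepsilon)} .
$$
Since $m$ is bounded, it follows that
$$
\Gamma(Z_s,Z'_s)\le C\big(1+\Delta+|Z_s-m_s|\big)\Delta\,e_s\le Ce_s\big(1+\Delta^2+(Z_s-m_s)^2\big).
$$
We have $e_1\le\delta$, $e_s\le1$ and $\int_0^1e_s\,ds\le2\varepsilon/h_0$. As $A_1$ has no $g_s^2$ term, (9) and (6) give
$$
A_1(Z')-A_1(Z)\le C\,\Gamma(Z_1,Z_1')+\frac{C\delta}\varepsilon\int_0^1\big(\Gamma(Z_s,Z_s')+\varepsilon\big)ds\le\lambda\big(1+\Delta^2+Q(Z)\big),
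$$
with $\lambda=C\delta\le1$. Inserting this into (7) yields
$$
\Psi_0(x')\le\Psi_\lambda(x)+\lambda(1+\Delta^2).
$$
By Hölder's inequality, $\Psi_\lambda\le(1-\lambda)\Psi_0+\lambda\Psi_1$. Combining this with (10),
$$
\Psi_0(x')-\Psi_0(x)\le\lambda\big(1+\Delta^2+\Psi_1(x)-\Psi_0(x)\big)\le C\,\frac{\delta^3}\varepsilon\,\big(1+\Delta^2+J(x)\big).
$$
This holds for all pairs $(x,x')$. Apply it to $(x,X_1)$ and to $(X_1,x)$, and use $(x-X_1)^2\le CJ(x)$. The result is
$$
|\Psi_0(x)-\Psi_0(X_1)|\le C\varepsilon^\kappa\big(1+J(x)\big),\qquad x\in\mathbb R. \tag{11}
$$

### Step 5. Normalization

By Step 1, $\rho^\varepsilon$ is proportional to $e^{(R-J)/\varepsilon}$, where $R=\varepsilon\beta+\Psi_0-\Psi_0(X_1)$. Since $|\beta|\le C(1+J)$, (11) gives $|R|\le\eta(1+J)$ with $\eta=C\varepsilon^\kappa\le\frac12$. By (6) and comparison with Gaussian integrals,
$$
C^{-1}\sqrt\varepsilon\,e^{-\eta/\varepsilon}\le\int_{\mathbb R} e^{(R-J)/\varepsilon}dx\le C\sqrt\varepsilon\,e^{\eta/\varepsilon}.
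$$
Therefore $\varepsilon\log q^\varepsilon+J=R+O(\varepsilon^\kappa)$, which is (1). Locally uniform convergence follows at once.

For the lower bound in (2), integrate over a small interval around any point of $G^o$ and use the continuity of $J$. For the upper bound, let $G$ be nonempty and let $\eta=C\varepsilon^\kappa$ now have the constant of (1). Then $q^\varepsilon\le e^{\eta/\varepsilon}\,e^{-(1-\eta-\varepsilon)J/\varepsilon}\,e^{-J}$, so
$$
\varepsilon\log\int_Gq^\varepsilon dx\le\eta-(1-\eta-\varepsilon)\inf_{\bar G}J+\varepsilon\log\int_{\mathbb R}e^{-J}dx .
$$
The right side tends to $-\inf_{\bar G}J$. The theorem is proved. $\qquad\blacksquare$

## 4. Remarks

These remarks are not used in the proof.

**Remark 1 (the exponent).** Take $b=0$, $h(x)=x$ and $p_0$ Gaussian. By the Kalman–Bucy equations, $q^\varepsilon$ is Gaussian with mean $\hat X$ and deterministic variance $\sigma^2\sim\varepsilon$, and $\hat X-X_1$ has law $N(0,\sigma^2)$. The values of $\varepsilon\log q^\varepsilon+J$ at $X_1+1$ and $X_1-1$ differ by $2\varepsilon(\hat X-X_1)/\sigma^2$. This is a centred Gaussian variable with variance asymptotic to $4\varepsilon$. Hence (1) fails for every $\kappa>\frac12$.

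**Remark 2 (the version of the density).** An almost sure statement about a continuum of values of $\varepsilon$ depends on the version of $q^\varepsilon$. We check that ours agrees, path by path, with that of [4, §2].

That paper normalizes $h(0)=0$; adding a constant to $h$ changes (3) only by a factor independent of $x$. It uses the solution $M$ of
$$
dM_t=b(M_t)dt+\varepsilon^{-1}\big(dY_t-h(M_t)dt\big),\qquad M_0=0 .
$$
With $\bar m_s=M_{1-s}$ and $\bar a_s=h(\bar m_s)-\varepsilon b(\bar m_s)$, this equation reads $Y_{1-s}=\int_s^1\bar a_t\,dt+\varepsilon\bar m_s$. Insert this into (3) in place of (4), and put $H(z)=\int_0^zh$ and $k_s=h-\bar m_sh'$. Itô's formula for $\beta+H/\varepsilon$ and Girsanov's theorem give, as in Step 2,
$$
\rho^\varepsilon(x)=e^{(\bar m_0h(x)-H(x))/\varepsilon}\;\mathbb E\Big[p_0(Z_1)\exp\Big(\frac{H(Z_1)}\varepsilon+\frac1{\varepsilon^2}\int_0^1U_s(Z_s)\,ds\Big)\Big].
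$$
Here $Z$ starts at $x$ and has drift $-b-k_s/\varepsilon$, and
$$
U_s=\tfrac12(k_s^2-h^2)+\bar a_sh+\varepsilon\big(bk_s-\tfrac12k_s'\big)-\varepsilon^2b' .
$$
In the notation of [4], $U_s(z)=g_2(z,\bar m_s)+\varepsilon g_1(z,\bar m_s)+\frac12h(\bar m_s)^2$. After the time change $s=\varepsilon t$, this is the unnormalized density of [4], up to a factor independent of $x$.

**Remark 3 (other times).** The theorem holds at any fixed time $T>0$, with $X_T$ in place of $X_1$. Apply it to $(X_{Tt},Y^\varepsilon_{Tt})/\sqrt T$, whose coefficients $\sqrt T\,b(\sqrt T\,\cdot)$ and $\sqrt T\,h(\sqrt T\,\cdot)$ and initial density again satisfy (A).
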